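\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Homogeneous spaces with a torus action of given complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

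\begin{abstract}
We classify the homogeneous spaces of a semisimple group $G$ that admit a torus
action of complexity at most one. The torus is not assumed to be related to $G$.
More generally, a homogeneous space with a finitely generated Cox ring and a torus
action of complexity $c$ is a quasitorus quotient of a product of punctured affine
spaces and one homogeneous space of dimension at most $5c$. This bound is sharp for
every $c$. The case $c=0$ is the theorem of Arzhantsev and Gaifullin on homogeneous
toric varieties.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to varieties $X$ that carry two actions at once, a transitive
action of a connected semisimple group $G$ and an action of an algebraic torus $T$.
No relation between the two actions is assumed. The {\it complexity} of the
$T$-action is the codimension of a general $T$-orbit, so complexity zero means that
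$X$ is toric. We work over an algebraically closed field $\kk$ of characteristic zero.

For $m\ge 0$ and $n_1,\ldots,n_m\ge 2$ put
$$
\XX=\XX(n_1,\ldots,n_m):=(\kk^{n_1}\setminus\{0\})\times\ldots\times(\kk^{n_m}\setminus\{0\}).
$$
Let $G_i$ be $\SL(n_i)$ or $\Sp(n_i)$ acting on the $i$-th factor, and let
$\mathbb{S}=(\kk^\times)^m$ act by rescaling the factors. Take one more simply
connected semisimple group $G_0$ and a quasiaffine homogeneous space $Y$ of $G_0$.
Denote by $\Aut_{G_0}(Y)$ its group of equivariant automorphisms. For every
quasitorus $S\subseteq\Aut_{G_0}(Y)\times\mathbb{S}$ the quotient
$$
X=(Y\times\XX)/S
$$
is a homogeneous space of $G=G_0\times G_1\times\ldots\times G_m$. Extending the
terminology of \cite{AG}, we call $X$ a {\it central factorization} of
$Y\times\XX$. Actions are considered up to automorphisms of $G$.

Arzhantsev and Gaifullin \cite[Theorem~1]{AG} proved that the toric homogeneous
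spaces of semisimple groups are the central factorizations of the varieties $\XX$.
This is the case $c=0$ of our first result.

\begin{theorem}\label{main}
Let a connected simply connected semisimple group $G$ act on a variety $X$
transitively and locally effectively, and let $X$ admit a torus action of
complexity $c$. If $c\ge 2$, assume that the Cox ring of $X$ is finitely generated.
Then $G=G_0\times G_1\times\ldots\times G_m$ as above, and $X$ is a central
factorization of $Y\times\XX(n_1,\ldots,n_m)$ with
$$
\dim Y\le 5c.
$$
For no value of $c$ can this bound be lowered.
\end{theorem}

In complexity one the answer is complete.

\begin{theorem}\label{one}
Let a connected simply connected semisimple group $G$ act on a non-toric variety
$X$ transitively and locally effectively. Then $X$ admits a torus action of
complexity one if and only if it is a central factorization of
$Y\times\XX(n_1,\ldots,n_m)$, where $(G_0,Y)$ is one of the following pairs:
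\begin{enumerate}
\item $G_0=\SL(2)$ and $Y=\SL(2)$;
\item $G_0=\SL(2)$ and $Y=\SL(2)/T_1$, where $T_1$ is a maximal torus;
\item $G_0=\SL(2)\times\SL(2)$ and $Y=\SL(2)$, with $(g,h)\cdot x=gxh^{-1}$;
\item $G_0=\SL(2)\times\SL(2)$ and $Y=\SL(2)\times(\kk^2\setminus\{0\})$, with
$(g,h)\cdot(x,v)=(gxh^{-1},hv)$;
\item $G_0=\SL(3)$ and $Y=\SL(3)/U$, where $U$ is a maximal unipotent subgroup;
\item $G_0=\Spin(5)$ and $Y$ is the set of nonzero isotropic vectors in $\kk^5$;
\item $G_0=\Spin(6)$ and $Y$ is the set of nonzero isotropic vectors in $\kk^6$.
\end{enumerate}
\end{theorem}

Both proofs use an inequality that requires no finite generation. Let $u(H)$ be
the dimension of a maximal unipotent subgroup of a linear algebraic group $H$.

\begin{theorem}\label{top}
Every torus action on a homogeneous space $G/H$ of a connected semisimple group
has complexity at least $u(G)-u(H)$.
\end{theorem}

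As in \cite{AG}, we lift both actions to the total coordinate space $Z$ of $X$.
For $c>0$ this need not be an affine space, and linearization of the $G$-action is
no longer available. We show instead that the torus preserves the closed $G$-orbit
in $Z$. Along this orbit the torus is bounded by Theorem~\ref{top}. In the
transversal direction it can be replaced by a maximal torus of a transitive
reductive group.

Section~\ref{two} collects facts on the Cox construction for homogeneous spaces.
Theorem~\ref{top} is proved in Section~\ref{three}. In Section~\ref{four} we study
the torus action near the closed orbit, and Section~\ref{five} contains the proofs
of Theorems~\ref{main} and~\ref{one}. The last section treats reductive groups and
states what remains open.

The earlier results known to us concern complexity zero. Vinberg \cite{Vi}
classified transformation groups of maximal rank, where a torus with an open orbit
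lies in the acting group. After \cite{AG}, toric varieties with a transitive
automorphism group were studied in \cite{Ar} and \cite{ASZ}. Our construction of a
reductive group in Section~\ref{four} borrows the idea of lifting Levi subgroups
through jets from the theory of automorphisms of singularities, see Hauser and
M\"uller \cite{HM}.

There are also parallels in the topology of torus actions. Kuroki \cite{Ku}
described homogeneous torus manifolds. Galaz-Garc\'ia, Kerin and Radeschi
\cite{GKR} showed that a torus acting smoothly and effectively on a closed simply
connected rationally elliptic $n$-manifold has dimension at most $2n/3$. The proof
of Theorem~\ref{top} follows their plan. Since $G/H$ is usually not compact, their
count in the slice representation is replaced by the Borel formula of Allday and
Skjelbred \cite{AS} together with a vanishing theorem for affine varieties.

\section{The Cox construction}\label{two}

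All our data are defined over a countable algebraically closed subfield of $\kk$,
and the assertions are insensitive to extensions of algebraically closed fields.
So we assume that $\kk=\CC$. The letter $G$ stands for a connected simply connected
semisimple group, and all subgroups are closed.

For a linear algebraic group $H$ let $H^0$ be its identity component, $H_u$ its
unipotent radical, $H_1$ the intersection of the kernels of its characters, and
$H^*$ the subgroup generated by its unipotent elements. The group $H^*$ is
connected, has no nontrivial characters and lies in $H_1$, and $H^0/H^*$ is a
torus. If $H$ is reductive, then $H^*$ is the semisimple part of $H^0$. For $X=G/H$
we put
$$
X^*:=G/H^*.
$$
The variety $G/H_1$ is quasiaffine, and the projection $G/H_1\to X$ is the
universal torsor \cite[Lemma~3.14]{ArH}. The {\it Cox ring} of $X$ is $\kk[G/H_1]$.

\begin{lemma}\label{lift}
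Let $X'\to X$ be a torsor under a finite group or a quasitorus $S$, where $X$ and
$X'$ are smooth and irreducible. If $X$ has a torus action of complexity $c$, then
$X'$ has a torus action of complexity $c$ that covers it and commutes with $S$.
\end{lemma}

\begin{proof}
Let $S$ be finite. After an isogeny the action of $T$ lifts to $X'$ by the theory
of coverings, and it commutes with $S$ because $T$ is connected. If $S$ is a torus,
the action lifts because line bundles on $X$ are $T$-linearizable \cite{KKLV}. A
torsor under a quasitorus is a fiber product of torsors of these two kinds. In all
cases the product of the lifted torus and $S^0$ acts with complexity $c$.
\end{proof}

\begin{lemma}\label{fg}
If $G/H$ has a torus action of complexity at most one, then its Cox ring is
finitely generated.
\end{lemma}

\begin{proof}
Knop \cite{Kn} proved that if a connected reductive group acts on a normal
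unirational variety, and a Borel subgroup has an orbit of codimension at most one,
then the algebra of regular functions is finitely generated. Apply this to the
torus action on $G/H_1$ given by Lemma~\ref{lift}.
\end{proof}

\begin{lemma}\label{canon}
Let $G\to\widetilde G$ be a homomorphism of simply connected semisimple groups such
that $G$ is transitive on $X=\widetilde G/\widetilde H$, and let $H$ be the preimage
of $\widetilde H$. Then the map $G/H^*\to\widetilde G/\widetilde H^*$ is an
isomorphism.
\end{lemma}

\begin{proof}
Both $G/H^0$ and $\widetilde G/\widetilde H^0$ are the universal covering of $X$.
The Picard group of this covering is the character group of $H^0$, and also that
of $\widetilde H^0$. Hence $H^0/H^*\to\widetilde H^0/\widetilde H^*$ is an
isomorphism of tori, and our map is a morphism of torsors under this torus over the
same base.
\end{proof}

Let $G_i$ be $\SL(n_i)$ or $\Sp(n_i)$, and let $Q_i$ be the stabilizer of a nonzero
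vector of $\kk^{n_i}$. Then $Q_i=Q_i^*$. The normalizer $P_i$ of $Q_i$ is the
stabilizer of a line, and $P_i/Q_i\cong\kk^\times$.

\begin{definition}
A simple factor $G_i$ of $G$ is {\it elementary} for $X=G/H$ if it can be identified
with $\SL(n_i)$ or $\Sp(n_i)$ in such a way that $(H\cap G_i)^*=Q_i$.
\end{definition}

This property depends only on $H^*$, because $(H\cap G_i)^*=(H^*\cap G_i)^*$.

\begin{lemma}\label{split}
Let $G_1,\ldots,G_m$ be the elementary factors for $X=G/H$, and let $G_0$ be the
product of the other simple factors. Then
$H\subseteq G_0\times P_1\times\ldots\times P_m$ and
$$
X^*=Y^*\times\XX(n_1,\ldots,n_m),\qquad Y^*=G_0/(H^*\cap G_0).
$$
No factor of $G_0$ is elementary for $Y^*$. The variety $X$ is a central
factorization of $Y\times\XX(n_1,\ldots,n_m)$, where $Y=G_0/(H_1\cap G_0)$ and
$\dim Y\le\dim Y^*$.
\end{lemma}

\begin{proof}
The group $H$ normalizes $Q_i$, so its projection to $G_i$ lies in $P_i$. Therefore
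the projections of $H_1$ and $H^*$ lie in $Q_i$. Both groups contain $Q_i$, so each
of them is the product of $Q_1\times\ldots\times Q_m$ and its intersection with
$G_0$. In particular $G/H_1=Y\times\XX$, and we take $S=H/H_1$.
\end{proof}

From the toric case we need the following statement on linear actions.

\begin{lemma}[{\cite[Section~3]{AG}}]\label{linear}
Let $\kk^{n_1},\ldots,\kk^{n_k}$ be modules of a connected semisimple group that is
transitive on $\XX(n_1,\ldots,n_k)$. Then exactly one simple factor $M_j$ acts
nontrivially on $\kk^{n_j}$, its image is $\SL(n_j)$ or $\Sp(n_j)$, and the factors
$M_1,\ldots,M_k$ are distinct. In particular, $n_j\le 2\rk M_j$.
\end{lemma}

\section{A lower bound for the complexity}\label{three}

For a homogeneous space $X=G/H$ put
$$
a(X):=u(G)-u(H),\qquad \rho(X):=\rk G-\rk H.
$$
We use the same notation for semisimple groups that are not simply connected.
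Clearly, $a(X)=a(X^*)$. For any variety $\Phi$ let $f(\Phi)$ be the largest $i$ with
$H^i(\Phi,\QQ)\ne0$.

Assume that $H$ is connected. Let $H_r$ be a Levi subgroup of $H$, and put
$n=\dim X$ and $d=\dim H_u$. The affine variety $G/H_r$ is fibered over $X$ with
fiber $\CC^d$, and it retracts onto the quotient of the corresponding maximal
compact subgroups. Thus $X$ is homotopy equivalent to a closed simply connected
homogeneous manifold of dimension $n+d$. Its rational cohomology satisfies
Poincar\'e duality, $\rho(X)=\sum_i(-1)^{i+1}\dim\pi_i(X)\otimes\QQ$, and
\begin{equation}\label{ea}
f(X)=n+d,\qquad 2a(X)=2n-f(X)-\rho(X).
\end{equation}
In particular, $a(X)$ does not depend on the choice of a transitive semisimple group.

Let a torus $T$ act on a smooth connected quasiprojective variety $X$. We use three
known facts.
\begin{itemize}
\item[(F1)] If all stabilizers are finite, then $\dim T\le f(X)$. If in addition
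$X=G/H$ with $H$ connected, then $\dim T\le\rho(X)$ \cite{AH}.
\item[(F2)] If the rational cohomology of $X$ satisfies Poincar\'e duality, then so
does that of each component $\Phi$ of $X^T$, and $f(X)-f(\Phi)$ is even and
nonnegative \cite{CS}.
\item[(F3)] In the situation of (F2), let $\Phi(K)$ be the component of $X^K$
containing $\Phi$. Then $f(X)-f(\Phi)=\sum_K\bigl(f(\Phi(K))-f(\Phi)\bigr)$, where
$K$ runs over the subtori of codimension one in $T$ \cite{AS}.
\end{itemize}
See also \cite{AP}. These are theorems on compact tori. They apply here because a
subtorus has the same fixed points as its maximal compact subgroup, and $X$ retracts
onto a compact manifold with boundary equivariantly for the compact torus.

\begin{proof}[Proof of Theorem~\ref{top}]
We may assume that $G$ is simply connected, that $H$ is connected
(Lemma~\ref{lift}), and that $T$ acts effectively. Choose a point $x$ whose
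stabilizer in $T$ has the largest dimension $s$. Let $T_0$ be the identity component
of this stabilizer. For a subtorus $K\subseteq T_0$ let $\Phi(K)$ be the component
of $X^K$ through $x$, and put $\Phi=\Phi(T_0)$.

Only finitely many subgroups of $T$ occur as stabilizers, so a general subtorus of
codimension $s$ acts on $X$ with finite stabilizers. By the choice of $s$, the torus
$T/T_0$ acts on $\Phi$ with finite stabilizers. Hence (F1) gives
\begin{equation}\label{efree}
\dim T-s\le\rho(X),\qquad \dim T-s\le f(\Phi).
\end{equation}

Let $K_1,\ldots,K_q$ be the subtori of codimension one in $T_0$ with
$f(\Phi(K_i))>f(\Phi)$, and let $K$ be the identity component of their intersection
in $T_0$. Apply (F3) to the actions of $T_0$ on $X$ and on $\Phi(K)$. The two sums
have the same nonzero terms, so $f(\Phi(K))=f(X)=n+d$.

On the other hand, $\Phi(K)$ is homotopy equivalent to its preimage in $G/H_r$.
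This preimage is a smooth affine variety of dimension $\dim\Phi(K)+d$, and by the
Andreotti--Frankel theorem it has no cohomology in higher degrees. It follows that
$\Phi(K)=X$. Thus $K$ is trivial and $q\ge s$. Now (F2) and (F3) give
$2s\le f(X)-f(\Phi)$. Adding both inequalities \eqref{efree}, we get
$2\dim T\le f(X)+\rho(X)$. By \eqref{ea} this means that $n-\dim T\ge a(X)$.
\end{proof}

The next two lemmas express the number $a(X)$ in a form suitable for estimates.

\begin{lemma}\label{par}
Let $H\subseteq G$ be connected, and let $P$ be minimal among the parabolic
subgroups containing $H$. Then, for a suitable Levi subgroup $L$ of $P$, we have
$H=CM\ltimes N$, where $C$ is a central subtorus of $L$, $N\subseteq P_u$, and $M$
is a connected semisimple subgroup of $L^*$ lying in no proper parabolic subgroup
of $L^*$. Moreover, $H^*=MN$ and
$$
a(G/H)=a(L^*/M)+\dim P_u/N.
$$
\end{lemma}

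\begin{proof}
The image of $H$ in $P/P_u$ lies in no proper parabolic subgroup. It is therefore
reductive by the Borel--Tits theorem. Its connected center is central, since the
centralizer of a non-central torus lies in a proper parabolic subgroup. It remains
to choose $L$ containing a Levi subgroup of $H$.
\end{proof}

\begin{lemma}\label{pair}
Let $M\subseteq L$ be connected semisimple groups, $a=a(L/M)$ and $\rho=\rho(L/M)$.
Then
\begin{enumerate}
\item[(i)] $\dim L/M=2a+\rho$ and $\rho\le a$;
\item[(ii)] the simple factors of $M$ that are not normal in $L$ have total rank at
most $a$;
\item[(iii)] the simple factors of $L$ that do not lie in $M$ have total rank at
most $a+\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The equality follows from $\dim L=2u(L)+\rk L$. The number $u(L)-\rk L$ is the
dimension of the commutator subgroup of a maximal unipotent subgroup of $L$, so it
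is at least $u(M)-\rk M$.

(ii) The weights of a maximal torus of $M$ in $\mathfrak l/\mathfrak m$ are symmetric
about zero, and the zero weight has multiplicity at least $\rho$. So there are at
most $a$ pairs of nonzero weights, and the image of $M$ in
$\mathrm{GL}(\mathfrak l/\mathfrak m)$ has rank at most $a$. A simple factor of $M$
that acts trivially on $\mathfrak l/\mathfrak m$ is normal in $L$.

(iii) The simple factors of $L$ lying in $M$ are exactly the simple factors of $M$
that are normal in $L$. So (iii) follows from (ii).
\end{proof}

\section{Torus actions on the total coordinate space}\label{four}

In this section $X=G/H$ is quasiaffine, the algebra $\kk[X]$ is finitely generated,
and a torus $T$ acts on $X$ effectively with complexity $c$. Both actions extend to
the normal variety $Z=\Spec\kk[X]$, in which $X$ is open with complement of
codimension at least two \cite[Section~4]{Gr}.

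There is a unique closed $G$-orbit $O=Gw$ in $Z$, and the stabilizer $R$ of $w$ is
reductive. Since $\kk[Z]^G=\kk$, Luna's theorem \cite{Lu} gives
$$
Z\cong G\times_R W,
$$
where $W$ is an affine $R$-variety containing the fixed point $w$. The set
$F=W\cap X$ is a dense $R$-orbit in $W$. We choose the base point of $X$ in $F$, so
that $H\subseteq R$. The variety $W$ is normal and all its components pass through
$w$. Hence $W$ and $F$ are irreducible.

\begin{lemma}\label{trans}
The group $R^*$ acts on $F$ transitively.
\end{lemma}

\begin{proof}
The group $R^0$ is transitive on $F$, so $F/R^*$ is a torus. A character of this
torus is an invertible $R^0$-semiinvariant function on $F$. It extends to an
invertible function on $W$. Since it does not vanish at the fixed point $w$, it is
invariant, and hence constant.
\end{proof}

\begin{proposition}\label{orbit}
The orbit $O$ is $T$-invariant.
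\end{proposition}

\begin{proof}
Let $\mathcal D$ be the space of derivations of $\kk[Z]$ that preserve the ideal of
$Z\setminus X$. It is $G$-invariant and contains the images of the Lie algebras of
$G$ and $T$. The values of its elements at $w$ form an $R$-submodule $\mathcal D_w$
of $T_wZ=T_wO\oplus T_wW$ containing $T_wO$. Thus $\mathcal D_w=T_wO\oplus V$ with
$V\subseteq T_wW$. It suffices to show that $V=0$, for then all elements of
$\mathcal D$ are tangent to $O$ at every point.

Suppose that $V\ne0$. By complete reducibility there is an $R$-equivariant morphism
$\varphi\colon W\to V$ with $\varphi(w)=0$ whose differential at $w$ is the identity
on $V$. It induces a morphism $\psi\colon Z\to G\times_RV$ to a smooth variety. The
fiber of $\psi$ through $w$ is $\varphi^{-1}(0)$. This is a proper closed
$R$-invariant subset of $W$, so it lies in $Z\setminus X$.

Take $\xi_1,\ldots,\xi_k\in\mathcal D$ whose values form a basis of $\mathcal D_w$.
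The differential of $\psi$ maps this basis to a basis of the tangent space at
$\psi(w)$. Embed $Z$ in an affine space and extend the $\xi_i$ and $\psi$ to a
neighborhood of $w$. By the implicit function theorem, for each $y\in Z$ close to $w$
there are small $t_1,\ldots,t_k\in\CC$ with
$$
\psi\bigl(\exp(t_1\xi_1)\cdots\exp(t_k\xi_k)\,y\bigr)=\psi(w).
$$
The local flows $\exp(t\xi_i)$ preserve $Z$ and $Z\setminus X$, so $y\notin X$. This
contradicts the density of $X$ in $Z$.
\end{proof}

Let $T'$ be the identity component of the kernel of the $T$-action on $O$. It need
not preserve $F$. Nevertheless, it forces a large group to act on $F$.

\begin{proposition}\label{levi}
There is a connected reductive group $\Gamma$ acting effectively on $F$ that contains
the image of $R^*$ and satisfies $\rk\Gamma\ge\dim T'$.
\end{proposition}

\begin{proof}
Put $A=\kk[W]$, and let $\mm$ and $J$ be the ideals of $w$ and $W\setminus F$. Put
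$A_k=A/\mm^k$ and $\widehat A=\varprojlim A_k$.

We first let $T'$ act on $\widehat A$. A local section of $G\to O$ identifies the
completed local ring of $Z$ at $w$ with $\widehat A[[s_1,\ldots,s_b]]$, where the
$s_i$ are local coordinates on $O$. Under this identification the ideal of
$Z\setminus X$ is generated by $J$. The restriction $\kk[Z]^{T'}\to\kk[O]$ is
surjective, so there are $T'$-invariant functions $y_1,\ldots,y_b$ that vanish at $w$
and restrict to local coordinates on $O$. By the formal implicit function theorem,
the map
$$
\widehat A\to\widehat A[[s_1,\ldots,s_b]]/(y_1,\ldots,y_b)
$$
is an isomorphism. This gives an action of $T'$ on $\widehat A$ that preserves
$J\widehat A$ and is rational on each $A_k$. The torus $T'$ acts effectively on the
irreducible variety $Z$, hence on $T_wZ$, and it acts trivially on $T_wO$. So its
action on $\mm/\mm^2$ is effective.

For $k\ge2$ let $\mathcal G_k\subseteq\Aut(A_k)$ be the connected algebraic group
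generated by the images of $R^*$ and $T'$. It preserves the image of $J$. The maps
$\mathcal G_{k+1}\to\mathcal G_k$ are surjective with unipotent kernels. Choose a
Levi subgroup $\Gamma_2$ of $\mathcal G_2$ containing the image of $R^*$. Given
$\Gamma_k$, choose a Levi subgroup $\Gamma_{k+1}$ of its preimage in
$\mathcal G_{k+1}$ that contains the image of $R^*$. Then $\Gamma_{k+1}\to\Gamma_k$
is an isomorphism. Thus $\Gamma:=\Gamma_2$ acts on $\widehat A$, this action extends
that of $R^*$, and $\rk\Gamma=\rk\mathcal G_2\ge\dim T'$.

It remains to check that $\Gamma$ preserves $A$ and $J$. By Lemma~\ref{trans}, each
$R^*$-isotypic component of $A$ is finite-dimensional. So for large $k$ it maps
isomorphically onto the corresponding component of $A_k$. This has three
consequences. Every finite-dimensional $R^*$-submodule of $\widehat A$ lies in $A$.
An $R^*$-submodule of $A$ that maps onto every $A_k$ equals $A$. Finally,
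$\bigcap_k(J+\mm^k)=J$.

Let $A'$ be the sum of the finite-dimensional $\Gamma$-submodules of $\widehat A$.
Then $A'\subseteq A$. Since the surjections $A_{k+1}\to A_k$ split
$\Gamma$-equivariantly, $A'$ maps onto every $A_k$, and so $A'=A$. Hence $\Gamma$ acts
rationally on $A$ and preserves $J$. In other words, it acts on $W$ and preserves $F$.
\end{proof}

Let $c_1$ be the complexity of the $T$-action on $O$, and put $c_2=\dim F-\dim T'$.
Theorem~\ref{top} and Proposition~\ref{levi} give
\begin{equation}\label{ec}
c=c_1+c_2,\qquad c_1\ge a(G/R^*),\qquad c_2\ge\dim F-\rk\Gamma\ge0.
\end{equation}

\section{Classification of homogeneous spaces with a torus action}\label{five}

We begin with the case of a maximal torus of the transitive group.

\begin{proposition}\label{lie}
Let $H$ be connected. Assume that the action of $G$ on $X=G/H$ is locally effective
and has no elementary factors. Then
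$$
\dim X^*+2a(X)\le5(\dim X-\rk G).
$$
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{par}. Write $G=\prod G_j$, $P=\prod P_j$ and
$L=\prod L_j$ with simple $G_j$. Put
$$
p_j=\dim G_j/P_j,\qquad r_j=\rk G_j,\qquad l_j=\dim L_j/L_j^*,\qquad e_j=4p_j-5r_j-l_j,
$$
and
$$
a'=a(L^*/M),\qquad \rho'=\rho(L^*/M),\qquad \nu=\dim P_u/N,\qquad \delta=\sum l_j-\dim C.
$$
Then $\dim X^*=\sum(p_j+l_j)+2a'+\rho'+\nu$, $\dim X=\dim X^*-\dim C$ and
$a(X)=a'+\nu$. The required inequality takes the form
\begin{equation}\label{ee}
\sum e_j+(6a'+4\rho')+(2\nu+5\delta)\ge0.
\end{equation}

Let us find the negative $e_j$. Suppose that $P_j$ is a maximal parabolic subgroup,
other than the stabilizer of a line or a hyperplane in type $A$. Then
$p_j\ge2r_j-2$ with $r_j\ge3$ in types $A$ and $D$, and $p_j\ge2r_j-1$ with $r_j\ge2$
in the other types. In both cases $e_j\ge0$. Passing to a smaller parabolic subgroup
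increases $e_j$. For the stabilizer of an incident line and hyperplane in type $A$,
with $r_j\ge 2$, we have $e_j=3r_j-6\ge0$. So $e_j<0$ only in the following cases:
\begin{enumerate}
\item[(a)] $P_j=G_j$, and $e_j=-5r_j$;
\item[(b)] $G_j=\SL(n_j)$, $G_j/P_j=\PP^{n_j-1}$, $n_j\ge3$, $L_j^*\not\subseteq M$,
and $e_j=-n_j$;
\item[(c)] $G_j=\SL(n_j)$, $G_j/P_j=\PP^{n_j-1}$, $n_j\ge3$, $L_j^*\subseteq M$, and
$e_j=-n_j$;
\item[(d)] $G_j=\SL(2)$, $G_j/P_j=\PP^1$, and $e_j=-2$.
\end{enumerate}

In cases (a) and (b) the group $L_j^*$ is a simple factor of $L^*$ that does not lie
in $M$; in case (a) this is local effectiveness. Also $-e_j\le5\rk L_j^*$. By
Lemma~\ref{pair},
$$
-\sum_{\rm (a),(b)}e_j\le5(a'+\rho')\le6a'+4\rho'.
$$

In cases (c) and (d) the vector group $U_j=(P_j)_u$ does not lie in $N$, since
otherwise $G_j$ would be elementary. Let $U'$ be the product of these groups. Each
$U_j$ is a simple $CM$-module, so it embeds in $U'/(U'\cap N)$, a module of dimension
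at most $\nu$. In case (c) the subgroup $L_j^*\subseteq M$ acts nontrivially on $U_j$
and trivially on the other $U_i$. In case (d) the module $U_j$ is a line on which
$C$ acts by a root of $G_j$. Suppose that there are $k$ factors of type (d) and that
their roots have $s$ distinct restrictions to $C$. Counting non-isomorphic simple
submodules, we get $\nu\ge\sum_{\rm(c)}(n_j-1)+s$. The $k$ roots are linearly
independent on the connected center of $L$, so $\delta\ge k-s$. Therefore
$$
2\nu+5\delta\ge\sum_{\rm(c)}n_j+2k=-\sum_{\rm (c),(d)}e_j,
$$
and \eqref{ee} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{split} it suffices to prove that
\begin{equation}\label{ey}
\dim Y^*\le5c.
\end{equation}
Replacing $H$ by $H_1$ does not change $H^*$. So by Lemmas~\ref{lift} and~\ref{fg} we
may assume that we are in the situation of Section~\ref{four}. Put $a_1=a(G/R^*)$.
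By Lemma~\ref{pair}(i) and \eqref{ec},
\begin{equation}\label{ebase}
\dim G/R^*+2a_1\le5a_1\le5c_1.
\end{equation}

Next we consider the fiber $F$. Let $\widetilde G$ and $\widetilde R$ be the simply
connected coverings of $\Gamma^*$ and $R^*$. Both are transitive on $F$, and there is
a homomorphism $\widetilde R\to\widetilde G$ compatible with these actions. By
Lemma~\ref{canon} they define the same variety $F^*$. Since $H^*\subseteq R^*$, we have
\begin{equation}\label{edim}
\dim X^*=\dim G/R^*+\dim F^*.
\end{equation}

The connected center of $\Gamma$ acts freely on $F$. Let $E\subseteq\widetilde G$ be
the identity component of the stabilizer of its orbit through the base point. The
unipotent elements of $E$ fix this orbit pointwise. Hence $\widetilde G/E^*=F^*$, the
action on $\widetilde G/E$ is locally effective, and
$$
\dim\widetilde G/E-\rk\widetilde G=\dim F-\rk\Gamma\le c_2.
$$
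Apply Lemma~\ref{split} to $\widetilde G/E$. It gives
$$
\widetilde G=\widetilde G_0\times\widetilde G_1\times\ldots\times\widetilde G_k,\qquad
F^*=F_0\times\XX(d_1,\ldots,d_k),\qquad F_0=\widetilde G_0/E_0^*,
$$
where $E_0$ is the projection of $E$ to $\widetilde G_0$. The space $\widetilde G/E$
maps onto $\widetilde G_0/E_0\times\prod\PP^{d_j-1}$, and
$\rk\widetilde G_j\le d_j-1$. So $\dim\widetilde G_0/E_0-\rk\widetilde G_0\le c_2$, and
Proposition~\ref{lie} gives
\begin{equation}\label{efib}
\dim F_0+2a(F_0)\le5c_2.
\end{equation}

We now determine which of the factors $\kk^{d_j}\setminus\{0\}$ split off $X^*$. The
group $\widetilde R$ acts linearly on each $\kk^{d_j}$ and transitively on
$\XX(d_1,\ldots,d_k)$. Let $R_1,\ldots,R_k$ be its simple factors given by
Lemma~\ref{linear}. Let $I_1$ be the set of indices $j$ such that the image of $R_j$
in $G$ is not normal. Let $I_2$ be the set of indices $j$ such that $R_j$ acts
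nontrivially on $F_0$. We claim that
\begin{equation}\label{etw}
\sum_{j\in I_1}d_j\le2a_1,\qquad \sum_{j\in I_2}d_j\le2a(F_0).
\end{equation}
The first inequality is Lemma~\ref{pair}(ii) for $R^*\subseteq G$, combined with
$d_j\le2\rk R_j$.

For the second one write $F_0=\widetilde R/H'$. The variety $F_0$ is simply connected
with trivial Picard group, so $H'$ is connected and has no nontrivial characters.
Lemma~\ref{par} gives a parabolic subgroup $P=LP_u$ of $\widetilde R$ and a
decomposition $H'=M\ltimes N$ with $a(L^*/M)\le a(F_0)$. Here we use that $a(F_0)$
does not depend on the transitive group. The group $H'$ is transitive on
$\XX(d_1,\ldots,d_k)$. So every $\kk^{d_j}$ is a simple module both for $H'$ and for
$P$, and $P_u$ acts on it trivially. It follows that every $R_j$ is a simple factor
of $L^*$ and that $M$ is transitive on $\XX(d_1,\ldots,d_k)$.

Let $M_1,\ldots,M_k$ be the simple factors of $M$ given by Lemma~\ref{linear}. If
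$M_j$ is normal in $L^*$, then $M_j=R_j$. In this case $R_j$ is a normal subgroup of
$\widetilde R$ lying in $H'$, and $j\notin I_2$. So the second inequality in
\eqref{etw} follows from Lemma~\ref{pair}(ii) for $M\subseteq L^*$.

If $j\notin I_1\cup I_2$, then $R_j$ maps isomorphically onto a simple factor of $G$,
and it acts on $F^*$ only through $\kk^{d_j}\setminus\{0\}$. Hence $(H\cap R_j)^*$ is
the stabilizer of a nonzero vector of $\kk^{d_j}$, and this factor is elementary for
$X$. By \eqref{edim} and \eqref{etw},
$$
\dim Y^*\le\dim X^*-\sum_{j\notin I_1\cup I_2}d_j\le
\bigl(\dim G/R^*+2a_1\bigr)+\bigl(\dim F_0+2a(F_0)\bigr).
$$
Together with \eqref{ebase} and \eqref{efib} this proves \eqref{ey}.

Finally, a maximal torus of $\SL(3)$ acts on the five-dimensional variety $\SL(3)/U$
from both sides, and the resulting action has complexity one. So $X=(\SL(3)/U)^c$ has
a torus action of complexity $c$, and its Cox ring $\kk[\SL(3)/U]^{\otimes c}$ is
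finitely generated. No factor of $\SL(3)^c$ is elementary for $X$. Hence every
presentation of $X$ as a central factorization has $m=0$ and $\dim Y\ge5c$.
\end{proof}

We turn to complexity one.

\begin{lemma}\label{list}
Let $Y^*=G_0/H_0$ with $H_0=H_0^*$ be a locally effective homogeneous space without
elementary factors. If $0<\dim Y^*\le5$ and $a(Y^*)\le1$, then $(G_0,Y^*)$ is one of
the pairs {\rm(1), (3)--(7)} of Theorem~\ref{one}.
\end{lemma}

\begin{proof}
Write $H_0=MN\subseteq P^*=L^*P_u$ as in Lemma~\ref{par}. By Lemma~\ref{pair}(i), the
equality $a(L^*/M)=0$ means that $M=L^*$. The flag varieties of simple groups of
dimension at most four are projective spaces, the quadrics of dimensions three and
four, and the varieties of full flags of $\SL(3)$ and $\Sp(4)$. Projective spaces
give $G_j/P_j^*=\kk^{n_j}\setminus\{0\}$. In the other four cases the dimensions of
$G_j/P_j^*$ are $4$, $5$, $5$ and $6$. There are three possibilities.

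Let $a(Y^*)=0$. Then $H_0=P^*$ and $Y^*=\prod G_j/P_j^*$. This gives the pairs
(5)--(7).

Let $N=P_u$ and $a(L^*/M)=1$. Remove the common simple factors of $L^*$ and $M$, and
denote the remaining pair by $M'\subset L'$. The group $M'$ lies in no proper
parabolic subgroup of $L'$, so it is nontrivial. By Lemma~\ref{pair} it has rank
one, and $\dim L'/M'$ is $2$ or $3$. Thus $L'=\SL(2)\times\SL(2)$ with diagonal $M'$,
and $\dim G_0/P^*\le2$. If $P\ne G_0$, then $G_0/P^*=\kk^2\setminus\{0\}$, and the
corresponding factor $\SL(2)$ is elementary. Hence $P=G_0$, and local effectiveness
gives the pair (3).

Let $M=L^*$ and $\dim P_u/N=1$. Then $H_0$ is the kernel of a nonzero homomorphism
$\chi\colon P^*\to\kk$, and $\dim G_0/P^*\le4$. By local effectiveness $P_j\ne G_j$
for all $j$. A factor other than $\SL(2)$ has $\dim G_j/P_j^*\ge3$, so it would be the
only factor. Then $G_0/P$ would be $\PP^2$, $\PP^3$ or the three-dimensional quadric.
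In these cases $P^*$ is perfect, which is impossible. So $G_0$ is $\SL(2)$ or
$\SL(2)\times\SL(2)$. Since no factor is elementary, $\chi$ is nonzero on each
$P_j^*$. Thus $H_0$ is trivial or is conjugate to the diagonal one-dimensional
unipotent subgroup, and we obtain the pairs (1) and (4).
\end{proof}

\begin{lemma}\label{finite}
Let a two-dimensional torus $T$ act effectively on the variety $\SL(2)$. A finite
group that acts on $\SL(2)$ freely and commutes with $T$ is commutative.
\end{lemma}

\begin{proof}
The variety $\SL(2)$ is homotopy equivalent to the three-sphere. By (F1), some
one-dimensional subtorus $K\subset T$ has a nonempty fixed set $\Phi$. The sum of the
Betti numbers of $\Phi$ is at most that of $\SL(2)$ \cite{AP}, and $f$ is odd on each
component of $\Phi$ by (F2). So $\Phi$ is connected and has the rational cohomology
of an odd-dimensional sphere.

A nowhere vanishing regular $3$-form on $\SL(2)$ is unique up to a scalar and has
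nonzero cohomology class. Hence it is $K$-invariant, and the weights of $K$ at a
fixed point add up to zero. At least two of them are nonzero, so $\dim\Phi\le1$. Thus
$\Phi$ is a smooth affine curve with the cohomology of a circle, that is,
$\Phi\cong\kk^\times$. The finite group acts on $\Phi$ freely. The maps
$z\mapsto\lambda z^{-1}$ have fixed points, so it acts by multiplications.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Let $X=G/H$ have a torus action of complexity one. By Lemma~\ref{split},
$$
X=(Y^*\times\XX)/D,\qquad D=H/H^*\subseteq\Aut_{G_0}(Y^*)\times\mathbb S,
$$
and $D^0$ is a torus. The variety $Y^*$ is not a point, because $X$ is not toric. We
have $\dim Y^*\le5$ by \eqref{ey}, and $a(Y^*)=a(X)\le1$ by Theorem~\ref{top}. So
Lemma~\ref{list} applies.

The group $\Aut_{G_0}(Y^*)$ has order two in case (3) and is a torus in cases
(5)--(7). In case (4) it is a semidirect product of the additive group and the
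quasitorus of maps
\begin{equation}\label{efour}
(x,v)\mapsto(\pm x,tv),\qquad t\in\kk^\times.
\end{equation}
The group $D$ has no nontrivial unipotent elements, so in all these cases it is a
quasitorus.

In case (1) let $B$ be the projection of $D$ to $\Aut_{G_0}(Y^*)=\SL(2)$. If $B$ is
commutative, then $D$ is a quasitorus. If $B$ is infinite and not commutative, then
it is the normalizer of a maximal torus $T_1$. Here $[D,D]=T_1$, and $X$ is a central
factorization of $\SL(2)/T_1\times\XX$ by $D/[D,D]$. This is case (2).

Suppose that $B$ is finite. Then $[D,D]$ is finite. Apply Lemma~\ref{lift} to both
steps of
$$
X^*\to X^*/[D,D]\to X.
$$
We get a torus action of complexity one on $X^*$. Commutators of its elements with
elements of $D$ lie in $[D,D]$, so they are trivial by connectedness. By
Proposition~\ref{orbit} and \eqref{ec}, the torus acts with complexity at most one on
the closed orbit $\SL(2)\times\{0\}$ in $\Spec\kk[X^*]=\SL(2)\times\kk^{n_1+\ldots+n_m}$.
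On this orbit $D$ acts through the free action of $B$. So $B$ is commutative by
Lemma~\ref{finite}.

Conversely, let $X=(Y\times\XX)/S$ with $Y$ from the list. It suffices to find a torus
action of complexity one on $Y$ that commutes with the projection $S_0$ of $S$ to
$\Aut_{G_0}(Y)$. Indeed, its product with the action of the diagonal torus on $\XX$
then descends to $X$. In case (1) take left and right multiplications by a maximal
torus containing $S_0$. In case (4) the group $S_0$ is conjugate to a subgroup of
\eqref{efour}, and we take the maps $(x,v)\mapsto(t_1xt_2,t_3v)$ with diagonal
$t_1,t_2\in\SL(2)$ and $t_3\in\mathrm{GL}(2)$. In the other cases $\Aut_{G_0}(Y)$ is a
quasitorus, and we take the product of its identity component and a maximal torus of
$G_0$.
\end{proof}

\section{Some generalizations}\label{six}

Transitive actions of reductive groups are related to the semisimple case as in
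\cite[Section~5]{AG}.

\begin{proposition}
Let $G\times L$ act transitively on $X$, where $L$ is a torus. Let $X_0$ be a
$G$-orbit and $L'$ its stabilizer in $L$, so that $X\cong(X_0\times L)/L'$. If $X$
admits a torus action of complexity $c$, then $X_0$ admits a torus action of
complexity at most $c$.
\end{proposition}

\begin{proof}
Let $T$ act on $X$ effectively with complexity $c$. The projection $X\to L/L'$ is given
by invertible functions, and such functions are $T$-semiinvariant. So the projection is
equivariant with respect to a homomorphism $T\to L/L'$. The identity component of the
kernel has dimension at least $\dim T-\dim L/L'=\dim X_0-c$ and acts effectively on a
general fiber. All fibers are isomorphic to $X_0$.
\end{proof}

The largest tori acting on $G/H$ need not come from $G\times\Aut_G(G/H)$, even for an
affine homogeneous space. This is why the closed orbit in Section~\ref{four} is treated
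topologically.

\begin{example}
Let $Q\subset\kk^8$ be the quadric of octonions of norm one. Left multiplication gives
a section of the map $\SO(8)\to Q$, $g\mapsto g(1)$. This yields the classical
isomorphism of varieties $\SO(8)\cong Q\times\SO(7)$. So a torus of dimension $4+6=10$
acts effectively on $\SO(8)$, while left and right translations provide only
dimension $8$.
\end{example}

\begin{remark}
Theorem~\ref{top} compares two notions of complexity. Let $U_H$ be a maximal unipotent
subgroup of $H$. Some Borel subgroup of $G$ meets $U_H$ trivially, so it has an orbit
of codimension $u(G)-u(H)$ in $G/U_H$. The image of this orbit in $G/H$ has at most
the same codimension. Hence the Luna--Vust complexity of the $G$-variety $G/H$ does
not exceed the complexity of any torus action on it.
\end{remark}

\begin{remark}
We have not been able to remove the hypothesis of finite generation from
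Theorem~\ref{main} for $c\ge2$. It is used only in Section~\ref{four}. It holds if $H$
is reductive, and by \cite{Kn} it also holds if $u(G)-u(H)\le1$. It fails for some
subgroups arising from Nagata's counterexample to Hilbert's fourteenth problem,
see \cite{Gr}. We do not know whether the bound $\dim Y\le5c$ holds for such subgroups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} C.~Allday and S.~Halperin, {\it Lie group actions on spaces of finite
rank}, Quart. J. Math. Oxford 29 (1978), 63--76.

\bibitem{AP} C.~Allday and V.~Puppe, {\it Cohomological Methods in Transformation
Groups}, Cambridge University Press, 1993.

\bibitem{AS} C.~Allday and T.~Skjelbred, {\it The Borel formula and the topological
splitting principle for torus actions on a Poincar\'e duality space}, Ann. of Math.
100 (1974), 322--325.

\bibitem{Ar} I.~Arzhantsev, {\it Gale duality and homogeneous toric varieties}, Comm.
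Algebra 46 (2018), 3539--3552; arXiv:1701.01985.

\bibitem{AG} I.~Arzhantsev and S.~Gaifullin, {\it Homogeneous toric varieties}, J. Lie
Theory 20 (2010), 283--293; arXiv:0908.1851.

\bibitem{ArH} I.~Arzhantsev and J.~Hausen, {\it On embeddings of homogeneous spaces
with small boundary}, J. Algebra 304 (2006), 950--988.

\bibitem{ASZ} I.~Arzhantsev, K.~Shakhmatov and Yu.~Zaitseva, {\it Homogeneous algebraic
varieties and transitivity degree}, Proc. Steklov Inst. Math. 318 (2022), 13--25;
arXiv:2204.08056.

\bibitem{CS} T.~Chang and T.~Skjelbred, {\it Group actions on Poincar\'e duality
spaces}, Bull. Amer. Math. Soc. 78 (1972), 1024--1026.

\bibitem{GKR} F.~Galaz-Garc\'ia, M.~Kerin and M.~Radeschi, {\it Torus actions on
rationally elliptic manifolds}, Math. Z. 297 (2021), 197--221; arXiv:1511.08383.

\bibitem{Gr} F.~Grosshans, {\it Algebraic Homogeneous Spaces and Invariant Theory},
Lecture Notes in Math. 1673, Springer, 1997.

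\bibitem{HM} H.~Hauser and G.~M\"uller, {\it Algebraic singularities have maximal
reductive automorphism groups}, Nagoya Math. J. 113 (1989), 181--186.

\bibitem{Kn} F.~Knop, {\it \"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit
Kompliziertheit eins}, Math. Z. 213 (1993), 33--36.

\bibitem{KKLV} F.~Knop, H.~Kraft, D.~Luna and Th.~Vust, {\it Local properties of
algebraic group actions}, in: Algebraische Transformationsgruppen und
Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 63--75.

\bibitem{Ku} S.~Kuroki, {\it Characterization of homogeneous torus manifolds}, Osaka J.
Math. 47 (2010), 285--299.

\bibitem{Lu} D.~Luna, {\it Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33
(1973), 81--105.

\bibitem{Vi} E.~B.~Vinberg, {\it Algebraic transformation groups of maximal rank}, Mat.
Sbornik 88 (1972), 493--503.

\end{thebibliography}

\end{document}
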